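\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}

\newcommand\NN{\mathbb{N}}
\newcommand\Sp{\mathbb{S}}
\newcommand\GG{\mathcal{G}}
\newcommand\HH{\mathcal{H}}
\newcommand\CC{\mathcal{C}}
\newcommand\flr[1]{\left\lfloor #1\right\rfloor}
\newcommand\qbinom[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand\qhyper[5]{{}_{#1}\phi_{#2}\left(#3;#4;#5\right)}

\title{Finite $q$-Kishore theorems for $q$-Lommel polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Kishore showed that the power series coefficients of the ratio
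  $J_{\nu+1}/J_\nu$ of Bessel functions have explicit denominators and
  numerators with nonnegative coefficients. Kim and Stanton proved a $q$-analog
  for the Hahn--Exton $q$-Bessel functions and conjectured a finite version for
  Lommel polynomials. Our first main result contains both statements. It gives
  such a positivity theorem, with sharp denominators, for every convergent of
  the Stieltjes continued fraction of the Hahn--Exton ratio. The same is proved
  for Jackson's $q$-Bessel functions. Our second main result extends the
  $q$-Kishore theorem to Heine's ratio of ${}_2\phi_1$ series, which has two
  more parameters. The two conjectures of Kim and Stanton on denominators of
  ratios of ${}_2\phi_1$ series are also proved.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about positivity in the power series expansions of ratios of
$q$-Bessel functions and of their rational approximations. The starting point is
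a property of the Bessel functions $J_\nu(z)$ noticed by Lehmer \cite{Lehmer}
and proved by Kishore.

\begin{thm}[Kishore, \cite{Kishore}]\label{thm:kishore}
  For $n\ge1$, the coefficient of $(z/2)^{2n-1}$ in $J_{\nu+1}(z)/J_\nu(z)$
  becomes a polynomial in $\nu$ with nonnegative integer coefficients when it is
  multiplied by $\prod_{k=1}^n(\nu+k)^{\flr{n/k}}$.
\end{thm}

We use the notation of \cite{GR} for $q$-series, and write
$[\nu]=(1-q^\nu)/(1-q)$ and $\NN=\{0,1,2,\dots\}$. It is convenient to put
\[
  c=q^{\nu+1},\qquad c_k=[\nu+k+1]=\frac{1-cq^k}{1-q},
\]
and to treat $q$ and $c$ as independent indeterminates. The \emph{Hahn--Exton
  $q$-Bessel function} is
\[
  J_\nu(z;q)=\frac{(q^{\nu+1};q)_\infty}{(q;q)_\infty}\,z^\nu\,
  \qhyper11{0}{q^{\nu+1}}{q,qz^2}.
\]
Delest and F\'edou \cite{DF} conjectured a $q$-analog of
Theorem~\ref{thm:kishore} for these functions. Kim and Stanton proved it in the
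following form. There are also earlier $q$-versions due to Lalanne, which are
discussed in \cite[Section~1]{KS23}.

\begin{thm}[{Kim and Stanton, \cite[Theorem~1.3]{KS20}}]\label{thm:KS}
  Define $F_n$ by the formal power series identity
  \[
    \frac{J_{\nu+1}((1-q)z;q^{-1})}{J_\nu((1-q)z;q^{-1})}
    =-\sum_{n\ge0}F_n\,c^{n+1}z^{2n+1}.
  \]
  Then $F_n\prod_{k=0}^n c_k^{\flr{(n+1)/(k+1)}}\in\NN[q,q^\nu,[\nu]]$.
\end{thm}

The ratio in Theorem~\ref{thm:KS} is a continued fraction, and we will study its
convergents.

\begin{defn}
  For a sequence $\omega=(\omega_1,\omega_2,\dots)$ of weights, let
  \[
    F^{(m)}(x)=\sum_{n\ge0}F^{(m)}_nx^n=
    \cfrac{1}{c_0-\cfrac{\omega_1x}{c_1-\cfrac{\omega_2x}{
          \ddots-\cfrac{\omega_mx}{c_m}}}}.
  \]
  The \emph{Hahn--Exton weights} are $\omega_{2i+1}=q^i$ and
  $\omega_{2i}=cq^{3i-1}$.
\end{defn}

For the Hahn--Exton weights we have $F^{(m)}_n=F_n$ whenever $n\le m$, by
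\cite[Theorem~6.5]{KS20}. The denominator of $F^{(m)}(x)$ is then, up to a
change of variable, an \emph{even-odd $q$-Lommel polynomial}. These polynomials
were studied by Koelink and Van Assche \cite{KVA} and by Kim and Stanton
\cite{KS23}.

For $m\ge1$ and $0\le k\le m$, define
\[
  e_m(n,k)=
  \begin{cases}
    0, & \text{if } n<k,\\
    1, & \text{if } n\ge k=m/2,\\
    1+\flr{\dfrac{n-k}{\min(k,m-k)+1}}, & \text{otherwise},
  \end{cases}
  \qquad
  D^{(m)}_n=\prod_{k=0}^m c_k^{\,e_m(n,k)}.
\]
Our first main result is the following finite $q$-Kishore theorem.

\begin{thm}\label{thm:main}
  For the Hahn--Exton weights and all $m\ge1$ and $n\ge0$,
  \[
    D^{(m)}_nF^{(m)}_n\in\NN[q,c,c_0].
  \]
  If $e_m(n,k)>e_m(n-1,k)$, then $F^{(m)}_n$ has a pole of order exactly
  $e_m(n,k)$ at $c_k=0$. Thus $D^{(m)}_n$ is the least common denominator of
  $F^{(m)}_0,\dots,F^{(m)}_n$.
\end{thm}

If $n\le m$, then $e_m(n,k)=\flr{(n+1)/(k+1)}$. Since $c=q\cdot q^\nu$ and
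$c_0=1+q[\nu]$, the range $n\le m$ of Theorem~\ref{thm:main} implies
Theorem~\ref{thm:KS}. The positivity in the range $n>m$ appears to be new even
for $q=1$, where it settles a conjecture on the \emph{Lommel polynomials}. These
are given by $R_{-1,\nu}(z)=0$, $R_{0,\nu}(z)=1$, and
\[
  R_{n+1,\nu}(z)=\frac{2(n+\nu)}{z}R_{n,\nu}(z)-R_{n-1,\nu}(z).
\]

\begin{cor}\label{cor:lommel}
  For $m\ge1$ there are polynomials $N^{(m)}_{n}$ in $\nu+1$ with nonnegative
  integer coefficients such that
  \[
    \frac{R_{m,\nu+2}(z)}{R_{m+1,\nu+1}(z)}
    =\sum_{n\ge0}\frac{N^{(m)}_{n}}{\prod_{k=0}^m(\nu+k+1)^{e_m(n,k)}}
    \left(\frac z2\right)^{2n+1}.
  \]
\end{cor}

Kim and Stanton conjectured this in \cite[Conjecture~7.1]{KS20} and again in
\cite[Conjecture~8.2]{KS23}, with positivity in $\nu$ and with the exponents
\[
  \max\left(\flr{\frac{n+1}{k+1}},\flr{\frac{n+m-2k+1}{m-k+1}}\right)
  \text{ for } k\ne m/2,\qquad 1\text{ for } k=m/2.
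\]
These exponents equal $e_m(n,k)$, except that $e_m(n,k)=0$ when $n<k=m/2$.
Hence Corollary~\ref{cor:lommel} proves their conjecture, the case $m=0$ being
trivial. For example, when $q=1$,
\[
  F^{(4)}_5=\frac{41c_0^3+242c_0^2+480c_0+288}{c_0^6\,c_1^3\,c_2\,c_3^2\,c_4^2}.
\]

The proofs of Theorems~\ref{thm:kishore} and~\ref{thm:KS} use a quadratic
recurrence for $c_nF_n$. This is not suited to $n>m$, because $c_n$ is then
absent from the denominator. The linear recurrence for the coefficients of
$F^{(m)}(x)$ has the right denominators, but its signs alternate. We replace it
by a system of linear recurrences with nonnegative coefficients. Such systems
also underlie the method of production matrices, see \cite{PSZ}. The work here is
to construct one that creates no superfluous poles.

\medskip

Our second main result adds two parameters to Theorem~\ref{thm:KS}.

\begin{thm}\label{thm:heine}
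  Define $G_n$ by
  \[
    \sum_{n\ge0}G_nx^n=\frac1{c_0}\cdot
    \frac{\qhyper21{-aq,-b}{cq}{q,-(1-q)^2x}}{\qhyper21{-a,-b}{c}{q,-(1-q)^2x}}.
  \]
  Then $G_n\prod_{k=0}^nc_k^{\flr{(n+1)/(k+1)}}\in\NN[a,b,q,c,c_0]$.
\end{thm}

When $b=0$, the coefficient of $a^n$ in $G_n$ is $F_n$. When $a=b=0$ we get the
ratio of Jackson's $q$-Bessel functions. Kim and Stanton
\cite[Conjecture~7.3]{KS20} predicted these denominators, with no claim about
the signs in the numerators.

\medskip

In Section~\ref{sec:criterion} we give a general criterion for the conclusions
of Theorem~\ref{thm:main}. We verify it for the Hahn--Exton weights in
Section~\ref{sec:HE}, and for the weights coming from Jackson's $q$-Bessel
functions in Section~\ref{sec:jackson}. In Section~\ref{sec:heine} we prove
Theorem~\ref{thm:heine} and \cite[Conjectures~7.2 and~7.3]{KS20}.
Section~\ref{sec:open} lists some open problems.

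\section{A positivity criterion for finite continued fractions}
\label{sec:criterion}

In this section the weights $\omega_k$ are monomials in $q$ and $c$. We fix
$m\ge1$ and write $\bar n=\min(n,m)$, $e(n,k)=e_m(n,k)$, and $D_n=D^{(m)}_n$.

Define $P_{-1}=P_0=1$ and
\[
  P_n=P_{n-1}-\frac{\omega_nx}{c_{n-1}c_n}P_{n-2}\qquad(n\ge1).
\]
We need two standard facts, see \cite{Flajolet}. First, $P_mF^{(m)}$ is a
polynomial of degree at most $m/2$. Second, $c_0F^{(m)}_n$ is the sum of the
weights of the Dyck paths with $2n$ steps and height at most $m$, where a down
step from height $h$ has weight $\omega_h/(c_{h-1}c_h)$. In particular
$F^{(m)}\equiv F^{(n)}\pmod{x^{n+1}}$ for $n\le m$. Together these give
\begin{equation}\label{eq:null}
  [x^n]\bigl(P_{\bar n}F^{(m)}\bigr)=0\qquad(n\ge1),
\end{equation}
where $[x^n]$ extracts the coefficient of $x^n$.

Let $\Sp=\NN[q,q^{-1},c,c_0]\subset\mathbb{Q}(q,c)$. For $k\ge0$ this semiring
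contains $[k]$ and $c_k=[k]+q^kc_0$. For a function $W$ on $\NN$, let
$W(\theta)$ be the linear operator $x^j\mapsto W(j)x^j$. We use the commuting
operators
\[
  \sigma=q^\theta,\qquad L=-[\theta],\qquad L^*=q\sigma^{-1}L,\qquad
  \Lambda_n:x^j\mapsto\frac{x^j}{\prod_{i=0}^{j-1}c_ic_{n-i}},
\]
and we put $T_n=\Lambda_n^{-1}P_n$.

\begin{defn}
  A \emph{trimming system} is a set $\GG$ of polynomials in $x$ with constant
  term $1$, satisfying $\sigma\GG=\GG$, in which each $g$ is assigned a set of
  elements of $\GG$ of smaller degree, called the \emph{trims} of $g$. We require
  that $\sigma$ maps the trims of $g$ onto the trims of $\sigma g$. By induction
  on the degree, define
  \[
    \HH^+(g)=\sum_{g'\text{ a trim of }g}x\,\HH(g'),\qquad
    \HH(g)=\Sp g+\HH^+(g),
  \]
  where an empty sum is $\{0\}$.

  The system is \emph{admissible} for $\omega$ if there are subsets
  $\GG_0,\GG_1,\ldots$ of $\GG$ such that the following hold.
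  \begin{enumerate}
  \item[(A1)] For $g\in\GG$, both $Lg$ and $L^*g$ lie in $\HH^+(g)$.
  \item[(A2)] We have $1\in\GG_n$. If $g\in\GG_n$, then $\deg g\le(n+1)/2$ and
    every trim of $g$ lies in $\GG_n\cap(\GG_{n-1}\cup\sigma\GG_{n-1})$.
  \item[(A3)] For $g\in\GG_n$, we have $g-T_n\in\sum_{h\in\GG_n}\HH^+(h)$.
  \end{enumerate}
\end{defn}

Thus $\HH^+(g)$ consists of the $\Sp$-linear combinations of the polynomials
$x^tg'$, where $t\ge1$ and $g'$ is obtained from $g$ by trimming $t$ times.
Since $q^{\pm1}\in\Sp$, we have $\HH(\sigma g)=\sigma\HH(g)$.

\begin{thm}\label{thm:criterion}
  If $\omega$ has an admissible trimming system, then
  $D_nF^{(m)}_n\in\NN[q,c,c_0]$ for all $n\ge0$.
\end{thm}

We fix an admissible system and prepare the proof with two lemmas. The first one
takes care of signs.

\begin{lem}\label{lem:sign}
  Let $g\in\GG$ and $j\ge0$. Suppose that $W(i)=c_i$, or that $W(i)=q^{-i}c_i$,
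  or that $W(i)=c_ic_{m-i}$ and $2j+\deg g\le m$. Then
  \[
    \bigl(W(j)-W(j+\theta)\bigr)g\in\HH^+(g).
  \]
\end{lem}
\begin{proof}
  In the first two cases $W(j)-W(j+\theta)$ equals $cq^jL$ and $q^{-j-1}L^*$,
  respectively, and (A1) applies. In the third case we have
  $c_ic_{m-i}=c_0c_m+c[i][m-i]$, which gives
  \[
    W(j)-W(j+\theta)=-cq^j[\theta][m-2j-\theta]
    =cq^{j-1}\bigl([m-2j]+L\bigr)L^*.
  \]
  By (A1), $L^*g$ is an $\Sp$-linear combination of polynomials $x^tg'$, where
  $g'$ is obtained from $g$ by trimming $t$ times and $1\le t\le\deg g\le m-2j$.
  For each of them, (A1) gives
  \[
    \bigl([m-2j]+L\bigr)x^tg'=q^tx^t\bigl([m-2j-t]+L\bigr)g'
    \in x^t\HH(g')\subset\HH^+(g).\qedhere
  \]
\end{proof}

The second lemma takes care of denominators. For $0\le s\le(\bar n+1)/2$, let
\begin{align*}
  Z(n,s)&=\{k:0\le k<s\}\cup\{k:\bar n-s<k\le\bar n\},\\
  \Delta(n,s)&=\prod_{k\in Z(n,s)}c_k^{\,e(n,k)-e(n-s,k)}.
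\end{align*}
Divisibility of products of the $c_k$ will always mean comparison of exponents,
so that the quotient lies in $\Sp$. As $e(n,k)$ is nondecreasing in $n$, the
product $\Delta(n,s)$ divides $D_n/D_{n-s}$. Note that
$\bar n-s\le\overline{n-s}\le\bar n$. Hence $s+t\le(\bar n+1)/2$ implies
$t\le(\overline{n-s}+1)/2$.

For $n\ge1$, put
\[
  \bigl(\kappa_n,\,w_n(j)\bigr)=
  \begin{cases}
    (c_n,\;c_j), & \text{if } n\le m,\\
    (1,\;c_jc_{m-j}), & \text{if } n>m.
  \end{cases}
\]
By the definition of $\Lambda_n$, every polynomial $h$ satisfies
\begin{equation}\label{eq:shift}
  \Lambda_{\bar n}(xh)=\kappa_n^{-1}\,x\,w_n(\theta)^{-1}\Lambda_{\overline{n-1}}\,h.
\end{equation}

\begin{lem}\label{lem:div}
  Let $n,s,t\ge1$.
  \begin{enumerate}
  \item[(a)] If $s+t\le(\bar n+1)/2$, then
    $\Delta(n,s)\Delta(n-s,t)w_n(s+t-1)$ divides $\Delta(n,s+t)$.
  \item[(b)] If $s\le(\bar n+1)/2$, then $\kappa_n\Delta(n-1,s-1)w_n(s-1)$
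    divides $\Delta(n,s)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (a) Let $j=s+t-1$, so that $j<\bar n-j$. The set $Y=Z(n,s)\cup Z(n-s,t)$ is
  contained in $Z(n,s+t)$. Therefore $\Delta(n,s)\Delta(n-s,t)$ divides
  $\Delta(n,s+t)$.

  Every $k\in Y$ satisfies $k<j$ or $k\ge\bar n-j$, so $j\notin Y$. On the other
  hand $j\in Z(n,s+t)$, and $e(n,j)-e(n-j-1,j)=1$ because $j<m/2$ and
  $n-j-1\ge j$. This accounts for the factor $c_j$.

  Suppose that $n>m$. Then $\overline{n-s}\ge m-s+1$, so every $k\in Y$ satisfies
  $k<j$ or $k>m-j$. Thus $m-j\notin Y$. On the other hand $m-j\in Z(n,s+t)$, and
  $e(n,m-j)-e(n-j-1,m-j)=1$ because $n-j-1\ge m-j>m/2$. This accounts for the
  factor $c_{m-j}$, which is different from $c_j$.

  (b) We have $\Delta(n,1)=c_0c_{\bar n}=\kappa_nw_n(0)$, which is the case
  $s=1$. For $s\ge2$, use (a) for the pair $(1,s-1)$ and the fact that
  $\kappa_n$ divides $\Delta(n,1)$.
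\end{proof}

For an integer $0\le d\le(\bar n+1)/2$, let $\CC(n,d)$ be the set of
$\Sp$-linear combinations of the polynomials
\[
  \frac{x^s\Lambda_{\overline{n-s}}\,f}{\Delta(n,s)},\qquad
  s\ge0,\quad f\in\GG_{\overline{n-s}},\quad s+\deg f\le d.
\]
Let $\CC^+(n,d)$ be defined in the same way with $s\ge1$. The next proposition
is the main step.

\begin{prop}\label{prop:transfer}
  If $g\in\GG_{\bar n}$ and $\deg g\le d\le(\bar n+1)/2$, then
  \[
    \Lambda_{\bar n}\HH^+(g)\subset\CC^+(n,d),\qquad
    \Lambda_{\bar n}\HH(g)\subset\CC(n,d).
  \]
\end{prop}
\begin{proof}
  The second inclusion follows from the first, since $\Delta(n,0)=1$. We use
  induction on $n$. If $n=0$, then $g=1$ and $\HH^+(g)=\{0\}$.

  Let $n\ge1$, let $g'$ be a trim of $g$, and let $h\in\HH(g')$. We must show
  that $\Lambda_{\bar n}(xh)\in\CC^+(n,d)$. By (A2) there are two possibilities.
  \begin{itemize}
  \item We have $g'\in\GG_{\overline{n-1}}$. This is always so if $n>m$. Put
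    $\tilde h=h$ and $W(j)=w_n(j)$.
  \item We have $n\le m$ and $\sigma^{-1}g'\in\GG_{n-1}$. Put
    $\tilde h=\sigma^{-1}h$ and $W(j)=q^{-j}w_n(j)$.
  \end{itemize}
  Let $\Omega$ be the operator $x^s\mapsto x^s/W(s-1)$ on polynomials without
  constant term. In both cases \eqref{eq:shift} and the induction hypothesis give
  \[
    \Lambda_{\bar n}(xh)=\kappa_n^{-1}\,
    \Omega\bigl(x\Lambda_{\overline{n-1}}\,\tilde h\bigr),\qquad
    \Lambda_{\overline{n-1}}\,\tilde h\in\CC(n-1,d-1).
  \]
  Write $B(s,f)=x^s\Lambda_{\overline{n-s}}\,f$ for $s\ge1$ and
  $f\in\GG_{\overline{n-s}}$ with $s+\deg f\le d$. Then $\Lambda_{\bar n}(xh)$
  is an $\Sp$-linear combination of the polynomials
  $\Omega B(s,f)/\bigl(\kappa_n\Delta(n-1,s-1)\bigr)$. By
  Lemma~\ref{lem:div}(b), it is enough to show that
  \begin{equation}\label{eq:claim}
    \frac{W(s-1)}{\Delta(n,s)}\,\Omega B(s,f)\in\CC^+(n,d).
  \end{equation}

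  We prove \eqref{eq:claim} by downward induction on $s$. Put
  $f^*=\bigl(W(s-1)-W(s-1+\theta)\bigr)f$. Comparing coefficients shows that
  \[
    W(s-1)\,\Omega B(s,f)=B(s,f)+\Omega\bigl(x^s\Lambda_{\overline{n-s}}\,f^*\bigr).
  \]
  Since $2(s-1)+\deg f\le2d-2\le m$, Lemma~\ref{lem:sign} gives
  $f^*\in\HH^+(f)$. The induction hypothesis on $n$ then gives
  $\Lambda_{\overline{n-s}}\,f^*\in\CC^+(n-s,d-s)$. So the left side of
  \eqref{eq:claim} is the sum of $B(s,f)/\Delta(n,s)$, which lies in
  $\CC^+(n,d)$, and an $\Sp$-linear combination of polynomials
  \[
    \frac{\Omega B(s+t,f')}{\Delta(n,s)\Delta(n-s,t)},\qquad
    t\ge1,\quad s+t+\deg f'\le d.
  \]
  There are no such polynomials if $s=d$. Otherwise, by
  Lemma~\ref{lem:div}(a), each of them is an $\Sp$-multiple of the left side of
  \eqref{eq:claim} for the pair $(s+t,f')$, and so lies in $\CC^+(n,d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
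  For $g\in\GG_{\bar n}$, let
  $\psi(n,g)=[x^n]\bigl(F^{(m)}\Lambda_{\bar n}g\bigr)$. We show by induction on
  $n$ that $D_n\psi(n,g)\in\Sp$. For $n=0$ we have $g=1$ and $D_0\psi(0,1)=1$.

  Let $n\ge1$ and $d=\flr{(\bar n+1)/2}$. By (A3) and
  Proposition~\ref{prop:transfer}, we have
  $\Lambda_{\bar n}g-P_{\bar n}\in\CC^+(n,d)$. Multiplying by $F^{(m)}$ and using
  \eqref{eq:null}, we obtain a recurrence
  \[
    \psi(n,g)=\sum_{s\ge1}\ \sum_{f\in\GG_{\overline{n-s}}}
    \frac{\gamma_{s,f}}{\Delta(n,s)}\,\psi(n-s,f),\qquad\gamma_{s,f}\in\Sp,
  \]
  with finitely many terms. Since $\Delta(n,s)$ divides $D_n/D_{n-s}$, the
  induction is complete. Taking $g=1$ gives $D_nF^{(m)}_n\in\Sp$.

  It remains to exclude negative powers of $q$. Put $c=1/2$ and let $q\to0^+$.
  Then $c_0\to1/2$ and $c_k\to1$ for $k\ge1$, so $D_nF^{(m)}_n$ stays bounded by
  the Dyck path formula. Every monomial in $q^{\pm1},c,c_0$ is positive, and it
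  tends to infinity if its exponent of $q$ is negative. Hence no such monomial
  occurs.
\end{proof}

The sharpness of the exponents needs only a mild extra assumption.

\begin{prop}\label{prop:sharp}
  In the setting of Theorem~\ref{thm:criterion}, suppose that for all $n\ge0$ and
  $0\le i\le(n+1)/2$, the coefficient of $(-x)^i$ in $T_n$ is a nonzero element
  of $\NN[q,c]$. If $e(n,k)>e(n-1,k)$, then $F^{(m)}_n$ has a pole of order
  exactly $e(n,k)$ at $c_k=0$.
\end{prop}
\begin{proof}
  Let $j=\min(k,m-k)$. The hypothesis on $n$ means that $n=k+\ell(j+1)$ for some
  $\ell\ge0$, with $\ell=0$ if $k=m/2$. We then have $e(n,k)=\ell+1$, and we use
  induction on $\ell$. If $\ell=0$, only one Dyck path reaches height $k$, and
  it contributes a simple pole.

  Let $\ell\ge1$. If $k<m/2$, then $j=k$ and $\bar n\ge2j+1$. If $k>m/2$, then
  $\bar n=m\ge2j+1$. Write $P_{\bar n}=\sum_{i\le(\bar n+1)/2}\pi_ix^i$, so that
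  $\pi_i$ is the coefficient of $x^i$ in $T_{\bar n}$ divided by
  $\prod_{l\in Z(n,i)}c_l$. In both cases $k\in Z(n,i)$ if and only if $i>j$. A
  nonzero element of $\NN[q,c]$ does not vanish at $c=q^{-k}$. Thus $\pi_i$ is
  regular at $c_k=0$ for $i\le j$ and has a simple pole there for $i>j$.

  By \eqref{eq:null}, $F^{(m)}_n=-\sum_{i\ge1}\pi_iF^{(m)}_{n-i}$. The term
  $i=j+1$ has a pole of order exactly $\ell+1$ by induction. By
  Theorem~\ref{thm:criterion}, the order is at most $e(n-1,k)=\ell$ for the terms
  with $i\le j$, and at most $1+e(n-j-2,k)=\ell$ for those with $i\ge j+2$.
\end{proof}

\section{Finite $q$-Kishore theorem for Hahn--Exton $q$-Bessel functions}
\label{sec:HE}

In this section we construct an admissible trimming system for the Hahn--Exton
weights and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:lommel}.

For any integer $N$, let $\qbinom Ni=\prod_{l=1}^i[N-l+1]/[l]$ if $i\ge0$, and
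$\qbinom Ni=0$ if $i<0$. We will use the identities
\begin{gather}
  \label{eq:pascal}
  \qbinom Ni=\qbinom{N-1}i+q^{N-i}\qbinom{N-1}{i-1}
  =q^i\qbinom{N-1}i+\qbinom{N-1}{i-1},\\
  \label{eq:absorb}
  [i]\qbinom Ni=[N]\qbinom{N-1}{i-1}.
\end{gather}

\begin{defn}
  For integers $p,r$ with $|p-r|\le1$ and $\max(p,r)\ge0$, let
  \begin{equation}\label{eq:Cpr}
    C_{p,r}(\alpha,\beta)=\sum_{\substack{i,j\ge0\\ i+j\le\max(p,r)}}
    (-x)^{i+j}q^{\binom{i+j}2}\qbinom{p-j}{i}\qbinom{r-i}{j}\alpha^i\beta^j.
  \end{equation}
\end{defn}

This is a polynomial in $x$ of degree $\max(p,r)$. Clearly
$C_{p,r}(\alpha,\beta)=C_{r,p}(\beta,\alpha)$ and
$\sigma C_{p,r}(\alpha,\beta)=C_{p,r}(q\alpha,q\beta)$. Also
$C_{0,0}=C_{0,-1}=C_{-1,0}=1$.

In the notation of \cite{KS23}, we have $P_n=t^{n+1}p_{n+1}(1/t;c,q)$ with
$t=(1-q)x^{1/2}$, where $p_n(x;c,q)$ is the even-odd $q$-Lommel polynomial. The
two explicit formulas for $p_{2n}$ and $p_{2n+1}$ at the end of
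\cite[Section~4]{KS23} can be stated together as follows.

\begin{prop}[Kim and Stanton, \cite{KS23}]\label{prop:explicit}
  Let $n\ge0$, $p=\lceil n/2\rceil$, and $r=\flr{n/2}$. For the Hahn--Exton
  weights,
  \[
    P_n=\sum_{k=0}^p\frac{(-x)^kq^{\binom k2}}{\prod_{i=0}^{k-1}c_ic_{n-i}}
    \sum_{j=0}^k\qbinom{p-j}{k-j}\qbinom{r-k+j}{j}(cq^p)^j.
  \]
  Equivalently, $T_n=C_{p,r}(1,cq^p)$.
\end{prop}

Let $U_{p,r}$ and $V_{p,r}$ be obtained from \eqref{eq:Cpr} by multiplying the
$(i,j)$ term by $-[i]$ and by $-q^{1-j}[j]$, respectively. Since
$[i+j]=[i]+q^i[j]$, we have
\begin{equation}\label{eq:LUV}
  LC_{p,r}=U_{p,r}+q^{-1}\sigma V_{p,r}.
\end{equation}
Omitted arguments are $(\alpha,\beta)$.

\begin{lem}\label{lem:rec}
  Let $|p-r|\le1$ and $\max(p,r)\ge1$. Then
  \begin{align}
    \label{eq:U}
    U_{p,r}&=\alpha x\,\sigma\bigl([p]C_{p-1,r-1}+q^{p-1}V_{p-1,r-1}\bigr),\\
    \label{eq:V}
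    V_{p,r}&=\beta x\bigl([r]C_{p-1,r-1}+U_{p-1,r-1}\bigr).
  \end{align}
  If moreover $p\ge r$, then
  \begin{align}
    \label{eq:max}
    C_{p-1,r}(\alpha,\beta)&=C_{p,r}+q^{p-1}\alpha x\,C_{p-1,r-1},\\
    \label{eq:min}
    C_{p-1,r}(q\alpha,\beta)&=C_{p,r}+\alpha x\,\sigma C_{p-1,r-1}.
  \end{align}
\end{lem}
\begin{proof}
  Let $\tau_{i,j}$ be the $(i,j)$ term of $C_{p-1,r-1}$. By \eqref{eq:absorb},
  the $(i+1,j)$ term of $U_{p,r}$ is $\alpha xq^{i+j}[p-j]\tau_{i,j}$, and the
  $(i,j+1)$ term of $V_{p,r}$ is $\beta xq^{i}[r-i]\tau_{i,j}$. Now
  \eqref{eq:U} and \eqref{eq:V} follow from
  \[
    [p-j]=[p]-q^{p-1}\cdot q^{1-j}[j],\qquad q^i[r-i]=[r]-[i].
  \]

  For \eqref{eq:max} and \eqref{eq:min}, apply the two identities in
  \eqref{eq:pascal} to $\qbinom{p-j}{i}$. The ranges of summation agree except
  when $r=p-1$, where the sum for $C_{p-1,r}$ lacks the terms with $i+j=p$. These
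  terms vanish, because $\qbinom{p-1-j}{i}=\qbinom{i-1}{i}=0$ if $i\ge1$, and
  $\qbinom{r-i}{j}=\qbinom{p-1}{p}=0$ if $i=0$.
\end{proof}

Write $[u,v)$ for the set of integers $i$ with $u\le i<v$. For intervals
$I=[u,u+p)$ and $J=[v,v+r)$ with $p,r\ge0$ and $|p-r|\le1$, put
\[
  C(I,J)=C_{p,r}(q^u,cq^v).
\]
This does not depend on $u$ if $I$ is empty, nor on $v$ if $J$ is empty. Its
coefficient of $-x$ is $\sum_{i\in I}q^i+\sum_{j\in J}cq^j$, which determines
$I$ and $J$.

Let $\GG$ be the set of all $C(I,J)$. For $g=C(I,J)\ne1$, let
$g^\flat=C_{p-1,r-1}(q^u,cq^v)$, and let the trims of $g$ be $g^\flat$ and
$\sigma g^\flat$. Thus $g^\flat$ is obtained by deleting the largest element of
each nonempty interval, and $\sigma g^\flat$ by deleting the smallest. Finally,
let
\[
  I_n=[0,\lceil n/2\rceil),\quad J_n=[\lceil n/2\rceil,n),\quad
  \GG_n=\{C(I,J)\in\GG:I\subset I_n,\ J\subset J_n\}.
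\]
By Proposition~\ref{prop:explicit}, $T_n=C(I_n,J_n)$.

\begin{prop}\label{prop:admissible}
  This trimming system is admissible for the Hahn--Exton weights.
\end{prop}
\begin{proof}
  (A1) Write $U(g)$ and $V(g)$ for the polynomials $U_{p,r}$ and $V_{p,r}$
  attached to $g$. They vanish for $g=1$. By \eqref{eq:U}, \eqref{eq:V}, and
  induction on the degree,
  \[
    U(g)\in x\sigma\HH(g^\flat)\subset\HH^+(g),\qquad
    V(g)\in x\HH(g^\flat)\subset\HH^+(g).
  \]
  Then \eqref{eq:LUV} gives $Lg\in x\sigma\HH(g^\flat)$, and so
  $L^*g=q\sigma^{-1}Lg\in x\HH(g^\flat)$. Both sets lie in $\HH^+(g)$.

  (A2) The elements of $\GG_n$ have degree at most $\lceil n/2\rceil$, and their
  trims lie in $\GG_n$. If $1\ne g\in\GG_n$, then the intervals of $g^\flat$ are
  contained in $[0,\lceil n/2\rceil-1)\subset I_{n-1}$ and in
  $[\lceil n/2\rceil,n-1)\subset J_{n-1}$. Hence $g^\flat\in\GG_{n-1}$ and
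  $\sigma g^\flat\in\sigma\GG_{n-1}$.

  (A3) Let $g=C(I,J)\in\GG_n$ with $(I,J)\ne(I_n,J_n)$. We choose one interval to
  enlarge. If $|I|=|J|$, take one that is a proper subset of the corresponding
  $I_n$ or $J_n$. If $|I|\ne|J|$, take the shorter one. It is also a proper
  subset, because $|J_n|\le|I_n|\le|J_n|+1$ and $(I,J)\ne(I_n,J_n)$. Adding an
  element at one end of the chosen interval gives some $h\in\GG_n$ in which the
  enlarged interval is at least as long as the other. By \eqref{eq:max} or
  \eqref{eq:min}, with the two intervals interchanged if necessary,
  $g-h\in\HH^+(h)$. Repeating this step until $T_n$ is reached proves (A3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The positivity follows from Proposition~\ref{prop:admissible} and
  Theorem~\ref{thm:criterion}. In Proposition~\ref{prop:explicit}, every term of
  the inner sum lies in $\NN[q,c]$, and the term $j=0$ is nonzero. Hence
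  Proposition~\ref{prop:sharp} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lommel}]
  Let $q\to1$ with $\nu$ fixed, so that $c\to1$, $c_k\to\nu+k+1$, and
  $\omega_k\to1$. By their recurrence, $R_{m,\nu+2}(z)$ and $R_{m+1,\nu+1}(z)$
  are the numerator and denominator of the finite continued fraction with partial
  denominators $2(\nu+k+1)/z$, $0\le k\le m$, and partial numerators
  $1,-1,\dots,-1$. Their ratio is therefore the limit of
  $(z/2)F^{(m)}(z^2/4)$, and Theorem~\ref{thm:main} gives the result.
\end{proof}

\begin{remark}
  The choice of $q$-Lommel polynomials matters. The Hahn--Exton ratio is also the
  limit of the ratios
  $R_{m,\nu+2}((1-q)z;q^{-1})/R_{m+1,\nu+1}((1-q)z;q^{-1})$ of the type $R_I$
  $q$-Lommel polynomials used in \cite{KS20}. For $m=1$ the coefficient of
  $-c^3z^5$ in this ratio is $(1+cq^2-c^2q^2)/(c_0^3c_1^2)$, by
  \cite[Theorem~5.1]{KS20}. When $\nu=0$ the numerator is $1+q^3-q^4$, which
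  changes sign for $q>0$. So Theorem~\ref{thm:main} fails for that family.
\end{remark}

\section{Finite $q$-Kishore theorem for Jackson's $q$-Bessel functions}
\label{sec:jackson}

In this section we apply the criterion to \emph{Jackson's $q$-Bessel function}
\[
  J^{(1)}_\nu(z;q)=\frac{(q^{\nu+1};q)_\infty}{(q;q)_\infty}(z/2)^\nu\,
  \qhyper21{0,0}{q^{\nu+1}}{q,-z^2/4}.
\]
With the weights $\omega_k=q^{k-1}$ we have, by \cite[Section~6]{KS20},
\[
  \frac{J^{(1)}_{\nu+1}((1-q)z;q)}{J^{(1)}_\nu((1-q)z;q)}
  =\lim_{m\to\infty}\frac z2\,F^{(m)}\!\left(\frac{cz^2}4\right).
\]
The range $n\le m$ of the next theorem therefore gives
\cite[Theorem~3.2]{KS20}.

\begin{thm}\label{thm:jackson}
  All the conclusions of Theorem~\ref{thm:main} hold for the weights
  $\omega_k=q^{k-1}$.
\end{thm}
\begin{proof}
  For $p\ge-1$, consider the $q$-Fibonacci polynomials
  \[
    C_p(\alpha)=\sum_{0\le j\le(p+1)/2}(-\alpha x)^jq^{j(j-1)}\qbinom{p+1-j}{j}.
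  \]
  The explicit formula for the classical $q$-Lommel polynomials
  \cite[Theorem~14.4.1]{Ismail}, quoted in \cite[Section~4]{KS23}, says that
  $P_n=\Lambda_nC_n(1)$. For $p\ge1$, \eqref{eq:pascal} and \eqref{eq:absorb}
  give
  \begin{align}
    \label{eq:Jmax}
    C_{p-1}(\alpha)&=C_p(\alpha)+q^{p-1}\alpha x\,C_{p-2}(\alpha),\\
    \label{eq:Jmin}
    C_{p-1}(q\alpha)&=C_p(\alpha)+\alpha x\,\sigma^2C_{p-2}(\alpha),\\
    \label{eq:JL}
    LC_p(\alpha)&=\alpha x\,\sigma\bigl([p]+L\bigr)C_{p-2}(\alpha).
  \end{align}

  For $I=[u,u+p)$ put $C(I)=C_p(q^u)$. Let $\GG$ be the set of all $C(I)$, and
  let $\GG_n$ consist of those with $I\subset[0,n)$. For $g=C(I)\ne1$ put
  $g^\flat=C_{p-2}(q^u)$, and let the trims of $g$ be $g^\flat$,
  $\sigma g^\flat$, and $\sigma^2g^\flat$.

  By \eqref{eq:JL} and induction on the degree, $Lg\in x\sigma\HH(g^\flat)$ and
  $L^*g\in x\HH(g^\flat)$. This is (A1). If $g\in\GG_n$, then all three trims lie
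  in $\GG_n$, and $g^\flat$ and $\sigma g^\flat$ lie in $\GG_{n-1}$. This gives
  (A2). Enlarging $I$ to $[0,n)$ one element at a time, and using
  \eqref{eq:Jmax} and \eqref{eq:Jmin}, gives (A3). Now Theorem~\ref{thm:criterion}
  and Proposition~\ref{prop:sharp} apply.
\end{proof}

\section{$q$-Kishore theorem for Heine's continued fraction}
\label{sec:heine}

In this section we prove Theorem~\ref{thm:heine}. Here we follow the method of
Kishore \cite{Kishore} and of Kim and Stanton \cite[Section~2]{KS20}, which
extracts a quadratic recurrence from a Riccati equation. Gupta and Muldoon
\cite{GM} applied this method to other special functions.

\begin{prop}\label{prop:riccati}
  We have $G_0=1/c_0$ and $c_1G_1=(1+b)(a+c)G_0^2$. For $n\ge2$,
  \begin{multline*}
    c_nG_n=\bigl(a+b+c+ab+q^{n-1}(c+ab+ac+bc)\bigr)G_0G_{n-1}\\
    +(1+a)(b+c)\sum_{i=1}^{n-2}q^iG_iG_{n-1-i}.
  \end{multline*}
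\end{prop}
\begin{proof}
  Let $\Phi(z)=\qhyper21{a,b}{c}{q,z}$ and
  $\Psi(z)=\qhyper21{aq,b}{cq}{q,z}/(1-c)$. Comparing coefficients gives
  \begin{align*}
    (1-a)\bigl(\Psi(z)-c\Psi(qz)\bigr)&=\Phi(z)-a\Phi(qz),\\
    (1-a)z\bigl(\Psi(z)-b\Psi(qz)\bigr)&=\Phi(z)-\Phi(qz).
  \end{align*}
  Substitute $\Psi=H\Phi$ and eliminate $\Phi(qz)/\Phi(z)$ from these two
  equations. After division by $1-a$ the result is
  \[
    H(z)-cH(qz)=1+azH(z)-bzH(qz)+(1-a)(b-c)zH(z)H(qz).
  \]
  Now replace $(a,b,z)$ by $(-a,-b,-(1-q)^2x)$, so that $(1-q)H$ becomes
  $\sum_nG_nx^n$. Since $1-q=(1-c)G_0$, we obtain for $n\ge1$
  \[
    c_nG_n=(1-c)(a-bq^{n-1})G_0G_{n-1}+(1+a)(b+c)\sum_{i=0}^{n-1}q^iG_iG_{n-1-i}.
  \]
  The negative terms cancel when the multiples of $G_0G_{n-1}$ are collected, and
  this gives the stated formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heine}]
  Let $d_n=\prod_{k=0}^nc_k^{\flr{(n+1)/(k+1)}}$. For $0\le i<n$ we have
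  \[
    \flr{\frac{i+1}{k+1}}+\flr{\frac{n-i}{k+1}}\le\flr{\frac{n+1}{k+1}},
  \]
  and for $k=n$ the two sides are $0$ and $1$. Thus $c_nd_id_{n-1-i}$ divides
  $d_n$. The theorem follows from Proposition~\ref{prop:riccati} by induction
  on $n$.
\end{proof}

If signs are not at issue, a shorter argument handles the $q$-N\"orlund ratio as
well. The cases $b'=bq$ and $b'=b$ of the next result are
\cite[Conjectures~7.2 and~7.3]{KS20}.

\begin{prop}
  Let $b'\in\{b,bq\}$ and
  \[
    \sum_{n\ge0}\rho_nz^n=\frac1{1-c}\cdot
    \frac{\qhyper21{aq,b'}{cq}{q,z}}{\qhyper21{a,b}{c}{q,z}}.
  \]
  Then $\rho_n\prod_{k=0}^n(1-cq^k)^{\flr{(n+1)/(k+1)}}\in\mathbb{Z}[a,b,c,q]$.
\end{prop}
\begin{proof}
  Let $A$ be the ring obtained from $\mathbb{Z}[a,b,c,q]$ by inverting the
  distinct primes $1-cq^k$, $k\ge0$. The $q$-N\"orlund and Heine continued
  fractions \cite[Proposition~6.2 and Lemma~6.3]{KS20} expand the two ratios with
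  partial numerators in $zA[z]$ and partial denominators in $1+zA[z]$. Hence
  $\rho_n\in A$, and it suffices to bound the order of the pole at $1-cq^k=0$.

  Expanding the quotient of series writes $\rho_n$ as a sum, over
  $j_0+\dots+j_l=n$, of polynomials divided by
  \[
    (q;q)_{j_0}(c;q)_{j_0+1}\prod_{i=1}^l(q;q)_{j_i}(c;q)_{j_i}.
  \]
  Here $1-cq^k$ occurs once for each of the numbers $j_0+1,j_1,\dots,j_l$ that
  exceeds $k$. These numbers add up to $n+1$, so it occurs at most
  $\flr{(n+1)/(k+1)}$ times.
\end{proof}

\section{Open problems}
\label{sec:open}

By Heine's continued fraction, the series in Theorem~\ref{thm:heine} is the limit
of $F^{(m)}(x)$ for the weights
\[
  \omega_{2i+1}=q^i(1+bq^i)(a+cq^i),\qquad
  \omega_{2i}=q^{i-1}(1+aq^i)(b+cq^i).
\]
Theorems~\ref{thm:main} and~\ref{thm:jackson} treat the convergents for two
degenerations of these weights. We have not proved a finite version for general
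$a$ and $b$.

\begin{problem}
  Is $D^{(m)}_nF^{(m)}_n\in\NN[a,b,q,c,c_0]$ for these weights and all $n>m$?
\end{problem}

Theorem~\ref{thm:main} determines the order of the pole at $c_k=0$ only when
$e_m(n,k)$ increases.

\begin{problem}
  Is $D^{(m)}_n$ the reduced denominator of $F^{(m)}_n$ for all $m$ and $n$?
\end{problem}

The recurrences in Section~\ref{sec:criterion} build the numerators without
subtraction, but they do not give a simple description of them.

\begin{problem}
  Find a natural set of combinatorial objects whose generating function is
  $D^{(m)}_nF^{(m)}_n$.
\end{problem}

\end{document}
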